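\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{alg}{Algorithm}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\MR}{M_{\mathrm{R}}}
\newcommand{\Herm}{\mathrm{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\setO}{\mathcal{O}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\CN}{\mathcal{CN}}
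\newcommand{\T}{\mathsf{T}}
\newcommand{\bmax}{\beta^{\max}_{\mathcal{O}}}

\begin{document}

\title{Exact Optimal Detection in Large MIMO\\ in Polynomial Time at Constant SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Approximate message passing (AMP) can match the limiting error rate of the individually optimal (IO) detector in large multiple-input multiple-output (MIMO) systems. We show that AMP followed by a local refinement computes the IO decisions themselves. For every finite constellation, every system ratio below the exact recovery threshold of Jeon, Ghods, Maleki, and Studer, and every signal-to-noise ratio (SNR) above a dimension-independent constant, a polynomial-time algorithm agrees with the IO detector on all symbols with probability tending to one. We also compute the exact maximum-likelihood vector in nearly quadratic time at SNRs down to almost 3\,dB below the block-recovery threshold, and we determine the limiting optimal block error rate at every SNR.
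\end{abstract}

\section{Introduction}

A data vector $\bs_0\in\setO^M$ is sent from $M$ transmit antennas to $\MR$ receive antennas, which observe $\by=\bH\bs_0+\bn$. We ask when the receiver can efficiently solve the individually optimal (IO) and jointly optimal (JO) detection problems
\begin{align*}
(\mathrm{IO})\quad s^{\mathrm{IO}}_\ell=\argmax_{a\in\setO}\,\Prob[s_{0\ell}=a\,|\,\by,\bH],\quad \ell=1,\ldots,M,
\qquad\quad
(\mathrm{JO})\quad \bs^{\mathrm{JO}}=\argmax_{\bx\in\setO^M}\,\Prob[\bs_0=\bx\,|\,\by,\bH].
\end{align*}
The constellation $\setO\subset\mathbb{C}$ is finite with at least two points, and the symbols are i.i.d.\ with probabilities $p_a>0$, $a\in\setO$. The entries of $\bH$ are i.i.d.\ $\CN(0,1/\MR)$, those of $\bn$ are i.i.d.\ $\CN(0,N_0)$, and $\bs_0,\bH,\bn$ are independent. The receiver knows $\bH$, $N_0$, and the prior. The system ratio $\beta=M/\MR$ stays fixed as $M\to\infty$.

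The IO detector minimizes the symbol error rate. The JO detector minimizes the block error rate and is the maximum-likelihood (ML) detector when the prior is uniform. ML detection is NP-hard in the worst case~\cite{Verdu}, and sphere decoding has exponential expected complexity at every fixed signal-to-noise ratio (SNR)~\cite{JO}.

Jeon, Ghods, Maleki, and Studer~\cite{JGMS,JGMS2} introduced IO-LAMA, a detector based on approximate message passing (AMP). They showed that it recovers $\bs_0$ from noiseless observations if $\beta$ is below an exact recovery threshold (ERT) $\bmax$, and that it attains IO performance whenever its state evolution has a unique fixed point. Both statements concern limiting averages over the symbols. They do not exclude $o(M)$ decisions that differ from the optimal ones.

\subsection{Contributions}

We remove this exceptional set. Let $d$ be the minimum distance of $\setO$. For every constellation, every prior, and every $\beta<\bmax$, we prove the following.
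\begin{itemize}
\item There is a constant $N_\star>0$ such that, for all $0\le N_0\le N_\star$, a randomized polynomial-time algorithm outputs the whole vector $\bs^{\mathrm{IO}}$ with probability tending to one (Theorem~\ref{thm:IO}). This is our main result.
\item For $N_0\le d^2/((2+\varepsilon)\log M)$, a deterministic algorithm with $O(M^2\log\log M)$ operations outputs $\bs^{\mathrm{JO}}$ with probability tending to one (Theorem~\ref{thm:JO}). This is almost twice the noise variance at which recovery of $\bs_0$ becomes impossible.
\item At every noise level, the block error rates of that algorithm and of the JO detector equal, up to $o(1)$, the block error rate of $M$ interference-free Gaussian channels (Theorem~\ref{thm:block}).
\end{itemize}
The guarantees are for IO-LAMA followed by a refinement, not for IO-LAMA alone. We do not optimize $N_\star$, and we do not claim that it covers the whole region in which the fixed point is unique.

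\subsection{Relevant Prior Art}

The large-system performance of optimal detection was predicted by Tanaka~\cite{Tanaka} and by Guo and Verd\'u~\cite{GV}. Their formulas for the mutual information and the mean-squared error were proved, under conditions on the fixed points, in~\cite{RP,BMDK}. AMP and its state evolution are due to~\cite{DMM,BM}. All of these results describe normalized quantities.

Guarantees for all symbols at once have concerned recovery of $\bs_0$; see~\cite{LYSM} for strongly overdetermined systems. For the real square binary model with SNR $\rho$, Hu and Lu~\cite{HL} proved a Poisson law for the errors of the box relaxation, whose threshold is $\rho\sim4\log M$. The closest result to ours is by Papailiopoulos~\cite{Pap}. In the same model, he shows that rounded linear MMSE estimation followed by single-bit descent recovers $\bs_0$ with $O(M^3)$ operations if $\rho\ge2\log M$, and that ML detection fails if $\rho-2\log M+\log\log M\to-\infty$. The transition window is not determined there. We share with~\cite{Pap} the strategy of controlling a local search uniformly over a Hamming ball. Our targets, however, are $\bs^{\mathrm{IO}}$ and $\bs^{\mathrm{JO}}$ in regimes where they differ from $\bs_0$. At constant SNR, even the IO detector errs on a positive fraction of the symbols on average. We know of no earlier polynomial-time guarantee for the exact IO vector at a high constant SNR in this model.

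Our refinements are classical: parallel interference cancellation~\cite{VA} and Gibbs sampling. Polynomial mixing of Gibbs detectors for square Gaussian systems was studied in~\cite{HHDAX} and is listed as open in~\cite{Pap}. We prove it at high SNR, from a computable starting point and at the temperature of the posterior. Diffusion-based posterior samplers, with errors normalized by the dimension, appear in~\cite{MW}.

Our mixing proof uses the Bochner method of Boudou, Caputo, Dai Pra, and Posta~\cite{BCDP}; see~\cite{Wang} for a related approach to the Sherrington--Kirkpatrick model. The idea of combining strong fields with small norms of sparse submatrices appears in the work of Bandeira, El Alaoui, and R\"odder~\cite{BER} on Ising models; see also~\cite{KSTZ,Li} for sampling in sparse regression and in $\mathbb{Z}_2$ synchronization. In our setting the alphabet is arbitrary and the fields are strong only near $\bs_0$, so we obtain a weak Poincar\'e inequality, a tool used for warm-start sampling in~\cite{HMRW}. Our bounds on near-ties are in the spirit of the isolation argument of Beier and V\"ocking~\cite{BV}.

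\subsection{Notation}

The $\ell$th column of $\bH$ is $\bh_\ell$. We write $\|\cdot\|$ for the Euclidean or spectral norm and $\bW_I$ for the principal submatrix of $\bW$ on an index set $I$. Indices $\ell$ are called sites. The vector $\bx^{\ell,a}$ is $\bx$ with its $\ell$th entry replaced by $a$, and $\Ball(k)$ is the set of $\bx\in\setO^M$ that differ from $\bs_0$ in at most $k$ sites. We put $q=|\setO|$ and let $D$ be the diameter of $\setO$. The variables $S\sim p$ and $Z\sim\CN(0,1)$ are independent. Logarithms are natural.

Positive constants $c,C$ may change from line to line and depend only on $(\setO,p,\beta)$. The constant $N_\star\le1$ is chosen small in terms of these, and then $M$ is taken large. ``With high probability'' (w.h.p.) means with probability tending to one, uniformly over the stated range of $N_0$. Real arithmetic, $\exp$, $\log$, and drawing a uniform random number have unit cost.

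\section{IO-LAMA with Local Refinement}

We first describe the two detectors and then show that they reach a small neighborhood of $\bs_0$.

\subsection{The Algorithms}

For $N_0>0$, the posterior distribution of $\bs_0$ is
\begin{align*}
\mu(\bx)\propto \eu^{-J(\bx)/N_0},\qquad J(\bx)=\|\by-\bH\bx\|^2-N_0\sum_{\ell}\log p_{x_\ell}.
\end{align*}
We denote its marginals by $\mu_\ell(a)$. For $N_0=0$, the matrix $\bH$ is almost surely injective on $\setO^M$, so $\bs^{\mathrm{IO}}=\bs^{\mathrm{JO}}=\bs_0$. As in~\cite{JGMS}, the denoiser, its mean-squared error, and the ERT are
\begin{align*}
\mathsf{F}(z,\sigma^2)=\E[S\,|\,S+\sigma Z=z],\qquad
\Psi(\sigma^2)=\E|\mathsf{F}(S+\sigma Z,\sigma^2)-S|^2,\qquad
\bmax=\inf_{\sigma^2>0}\frac{\sigma^2}{\Psi(\sigma^2)}.
\end{align*}
One round of parallel interference cancellation is the map $\T(\bx)_\ell=\argmin_{a\in\setO}J(\bx^{\ell,a})$, with ties broken in a fixed order. It costs $O(M^2)$ operations, since it needs only $\bH^\Herm(\by-\bH\bx)$ and the column norms.

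\begin{alg}\label{alg:pic}
Fix an integer $t_0$. Set $\sigma_1^2=\beta\Var[S]$, $\hat s^1_\ell=\E[S]$ for all $\ell$, and $\br^1=\by-\bH\hat\bs^1$. For $t=1,\ldots,t_0$, compute
\begin{align*}
\hat\bs^{t+1}=\mathsf{F}(\hat\bs^t+\bH^\Herm\br^t,\sigma_t^2),\qquad
\sigma_{t+1}^2=\beta\Psi(\sigma_t^2),\qquad
\br^{t+1}=\by-\bH\hat\bs^{t+1}+\frac{\sigma_{t+1}^2}{\sigma_t^2}\,\br^t,
\end{align*}
where $\mathsf{F}$ acts entrywise. Round each entry of $\hat\bs^{t_0+1}$ to a nearest point of $\setO$ to get $\bx^0$. Starting from $\bx^0$, apply $\T$ a total of $\lceil10\log\log M\rceil$ times and output the result $\hat\bx$.
\end{alg}

A \emph{Gibbs update} picks a uniform site $\ell$ and replaces $\bx$ by $\bx^{\ell,a}$ with probability proportional to $\eu^{-J(\bx^{\ell,a})/N_0}$.

\begin{alg}\label{alg:gibbs}
Compute $\hat\bx$ by Algorithm~\ref{alg:pic}. If $N_0\le d^2/(8\log M)$, output $\hat\bx$. Otherwise, perform $M^4$ independent runs of $M^2$ Gibbs updates, each started at $\hat\bx$. At every site, output the symbol that occurs most often among the final states.
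\end{alg}

Once $\bH^\Herm\bH$ and $\bH^\Herm\by$ are stored, a Gibbs update costs $O(M)$ operations. Hence Algorithm~\ref{alg:pic} costs $O(M^2\log\log M)$ operations and Algorithm~\ref{alg:gibbs} costs $O(M^7)$.

The first stage of Algorithm~\ref{alg:pic} is IO-LAMA with its empirical variance parameters replaced by their large-system limits at $N_0=0$. The only fact about AMP that we use is the following known case of state evolution.

\begin{thm}[{\cite{BM}; complex-valued form in \cite[Thm.~1]{JGMS} and \cite{JGMS2}}]\label{thm:SE}
If $\by=\bH\bs_0$, then for every fixed $t$ we have $M^{-1}\|\hat\bs^{t+1}-\bs_0\|^2\to\Psi(\sigma_t^2)$ in probability.
\end{thm}

\subsection{Interference Cancellation Localizes the Errors}

Let $g_\ell=\|\bh_\ell\|^2$ and $\xi_\ell=\bh_\ell^\Herm\bn$, and let $\bW$ be $\bH^\Herm\bH$ with its diagonal set to zero. Throughout, $\be=\bx-\bs_0$. With $s=s_{0\ell}$, expanding the square gives
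\begin{align}\label{eq:local}
J(\bx^{\ell,a})-J(\bx^{\ell,s})=g_\ell|a-s|^2-2\re\big[(a-s)^*(\xi_\ell-[\bW\be]_\ell)\big]-N_0\log\frac{p_a}{p_s}.
\end{align}
Thus a wrong decision requires either large noise $\xi_\ell$ or large interference $[\bW\be]_\ell$. The next three lemmas quantify this; Appendix~\ref{app:local} contains their proofs.

\begin{lem}\label{lem:typical}
Let $\omega=C\sqrt{(\log M)/M}$ with $C$ large enough. W.h.p., $\big|\|\bn\|^2-N_0\MR\big|\le\omega N_0\MR$ and
\begin{align}\label{eq:rip}
\|\bH\|\le C,\qquad |g_\ell-1|\le\omega,\qquad |W_{j\ell}|\le\omega,\qquad \|\bW_I\|^2\le Cu\log(\eu/u)
\end{align}
for all $j,\ell$, all $u\in(0,1]$, and all sets $I$ with $|I|\le uM$. Moreover, $\Prob[|g_\ell-1|>\omega]\le M^{-2}$.
\end{lem}

\begin{defi}
Fix $r\in(0,d/2)$, and put $\kappa=(d/2-r)/2$ and $U_r=\{\ell:|\xi_\ell|>r\}$. A site $\ell$ is \emph{$r$-stable} at $\bx$ if $\ell\notin U_r$ and $|[\bW\be]_\ell|\le\kappa$.
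\end{defi}

The set $U_r$ is empty if $N_0=0$. Otherwise, given $\bn$, the $\xi_\ell$ are i.i.d.\ $\CN(0,\|\bn\|^2/\MR)$. For $\bn$ as in Lemma~\ref{lem:typical}, the size $|U_r|$ is therefore binomial, with
\begin{align}\label{eq:U}
\Prob[\ell\in U_r\,|\,\bn]\le\exp\!\Big(-\frac{r^2}{(1+\omega)N_0}\Big).
\end{align}

\begin{lem}\label{lem:contract}
For each $r\in(0,d/2)$ there are constants $K_r\ge1$ and $N_r>0$ such that the following holds whenever \eqref{eq:rip} holds, $N_0\le N_r$, and $M$ is large.
\begin{itemize}
\item[(a)] If $\ell$ is $r$-stable at $\bx$, then \eqref{eq:local} is at least $d\kappa/2$ for all $a\ne s_{0\ell}$.
\item[(b)] At any $\bx\in\Ball(k)$, at most $|U_r|+K_rk^{3/2}M^{-1/2}$ sites are not $r$-stable.
\item[(c)] Let $\delta_r=1/(16K_r^2)$. If $2|U_r|\le\delta_rM$, then $\T^t$ maps $\Ball(\delta_rM)$ into $\Ball(2|U_r|)$ for all $t\ge3\log\log M$.
\end{itemize}
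\end{lem}

We abbreviate $\delta_\star=\delta_{d/4}$ and $U=U_{d/4}$.

\begin{lem}\label{lem:warm}
Let $\beta<\bmax$. There are $t_0$ and $N_\star>0$ such that, for $N_0\le N_\star$, w.h.p.\ $\bx^0\in\Ball(\delta_\star M)$, $2|U|\le\delta_\star M$, and $\hat\bx\in\Ball(2|U|)$.
\end{lem}

We use this $t_0$ from now on. For $N_0=0$, Lemma~\ref{lem:warm} already gives $\hat\bx=\bs_0$ w.h.p., whereas~\cite[Thm.~3]{JGMS} gives a vanishing fraction of errors.

\section{Exact Optimality}

\subsection{Individually Optimal Detection at Constant SNR}

We can now state the main result.

\begin{thm}\label{thm:IO}
Fix $\setO$, the prior $p$, and $\beta<\bmax$. There is a constant $N_\star=N_\star(\setO,p,\beta)>0$ such that the output $\tilde\bx$ of Algorithm~\ref{alg:gibbs} satisfies
\begin{align*}
\lim_{M\to\infty}\ \sup_{0\le N_0\le N_\star}\Prob\big[\tilde x_\ell\ne s_\ell^{\mathrm{IO}}\text{ for some }\ell\big]=0.
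\end{align*}
\end{thm}

The proof rests on three lemmas. The first, proved in Appendix~\ref{app:conc}, confines the posterior to a small Hamming ball.

\begin{lem}\label{lem:conc}
Let $c_0=\beta d^2/4$. For $0<N_0\le N_\star$ and $N_0^7\le\delta\le1$,
\begin{align*}
\E\sum_{\bx\notin\Ball(\delta M)}\sqrt{\mu(\bx)/\mu(\bs_0)}\le M\,(1+c_0\delta/N_0)^{-\MR/2}.
\end{align*}
\end{lem}

The other two concern $\beta<\bmax$ and the range in which Algorithm~\ref{alg:gibbs} samples, namely
\begin{align}\label{eq:range}
d^2/(8\log M)<N_0\le N_\star.
\end{align}
Write $\phi_\ell(\bx)=[\bW\be]_\ell/g_\ell$ for the normalized interference at site $\ell$. The next lemma is the core of the argument and is proved in Appendix~\ref{app:mix}.

\begin{lem}\label{lem:mix}
In the range \eqref{eq:range}, the following holds w.h.p.
\begin{itemize}
\item[(a)] After $M^2$ Gibbs updates from $\hat\bx$, the law of the state is within total variation distance $\eu^{-cN_0^6M}$ of $\mu$.
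\item[(b)] For every $\ell$, we have $\Var_\mu[\phi_\ell]\le N_0$.
\end{itemize}
\end{lem}

At a fixed noise level, part (a) gives posterior samples with exponentially small error at a cost of $O(M^3)$ each. Sampling identifies the IO decisions only if no site is too close to a tie. Part (b) lets us exclude such ties.

\begin{lem}\label{lem:gap}
In the range \eqref{eq:range}, w.h.p.\ the two largest values of $\mu_\ell(a)$, $a\in\setO$, differ by more than $M^{-7/4}$ at every site~$\ell$.
\end{lem}

Appendix~\ref{app:IO} proves Lemma~\ref{lem:gap} and deduces Theorem~\ref{thm:IO}.

\subsection{Jointly Optimal Detection Below the Recovery Threshold}

At logarithmic SNR, the JO problem can be solved without sampling. The following theorem is proved in Appendix~\ref{app:JO}.

\begin{thm}\label{thm:JO}
Fix $\beta<\bmax$ and $\varepsilon>0$. For $0\le N_0\le d^2/((2+\varepsilon)\log M)$, Algorithm~\ref{alg:pic} outputs $\hat\bx=\bs^{\mathrm{JO}}$ w.h.p.
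\end{thm}

This yields a decoupling property for whole blocks, proved in Appendix~\ref{app:block}. Let $P_{\mathrm{s}}(N_0)$ be the minimum error probability for detecting $S$ from $S+\sqrt{N_0}Z$.

\begin{thm}\label{thm:block}
Fix $\beta<\bmax$. Then
\begin{align*}
\lim_{M\to\infty}\ \sup_{N_0\ge0}\Big|\Prob[\hat\bx=\bs_0]-\big(1-P_{\mathrm{s}}(N_0)\big)^M\Big|=0,
\end{align*}
and the same holds with $\bs^{\mathrm{JO}}$ in place of $\hat\bx$.
\end{thm}

Since $\log P_{\mathrm{s}}(N_0)\sim-d^2/(4N_0)$ as $N_0\to0$, the block-recovery threshold is $N_0\sim d^2/(4\log M)$ for every $\beta<\bmax$.

\subsection{Consequences for Common Constellations}

The numerical values of $\bmax$ in~\cite{JGMS} are about $4.17$ for BPSK, $2.09$ for QPSK, $1.36$ for 16-QAM, and $1.16$ for 64-QAM. Our theorems therefore cover square systems and a range of overloaded ones.

For uniform BPSK and $\beta=2$, stacking real and imaginary parts gives the real $M\times M$ model of~\cite{Pap}, with $M$ even and $\rho=2/N_0$. The condition $2<\bmax$ needs no numerics: $\Psi(\sigma^2)/\sigma^2$ is continuous, tends to zero at both ends of $(0,\infty)$, and is at most $1/(2+\sigma^2)$ by linear estimation from the real part. Here $P_{\mathrm{s}}=Q(\sqrt\rho)$, where $Q$ is the Gaussian tail function. For $\rho=2\log M-\log\log M+z$ with $z$ fixed, Theorem~\ref{thm:block} gives
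\begin{align*}
\lim_{M\to\infty}\Prob[\hat\bx=\bs_0]=\lim_{M\to\infty}\Prob[\bs^{\mathrm{JO}}=\bs_0]=\exp\!\Big(-\frac{\eu^{-z/2}}{2\sqrt\pi}\Big).
\end{align*}
This determines the transition window, whose location is predicted in~\cite{Pap}. Table~\ref{tbl:compare} compares the guarantees in this model.

\begin{table}[t]
\centering
\caption{Guarantees for all symbols in the real square binary model}
\label{tbl:compare}
\begin{tabular}{llll}
\toprule
Detector & Output w.h.p. & SNR condition & Operations\\
\midrule
Box relaxation \cite{HL} & $\bs_0$ & $\rho\ge(4+\varepsilon)\log M$ & polynomial\\
Linear MMSE and descent \cite{Pap} & $\bs_0$ & $\rho\ge2\log M$ & $O(M^3)$\\
\midrule
Algorithm~\ref{alg:pic} (Theorem~\ref{thm:block}) & $\bs_0$ & $\rho-2\log M+\log\log M\to\infty$ (also necessary) & $O(M^2\log\log M)$\\
Algorithm~\ref{alg:pic} (Theorem~\ref{thm:JO}) & $\bs^{\mathrm{JO}}$ & $\rho\ge(1+\varepsilon)\log M$ & $O(M^2\log\log M)$\\
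Algorithm~\ref{alg:gibbs} (Theorem~\ref{thm:IO}) & $\bs^{\mathrm{IO}}$ & $\rho\ge2/N_\star$, a constant & $O(M^7)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusions}

Below the ERT and above a constant SNR, the IO problem can be solved exactly in polynomial time with high probability. The ERT enters only through the starting point in Lemma~\ref{lem:warm}. At any system ratio, the same proofs turn any detector with at most $\delta_\star M$ errors into an exact IO detector for $N_0\le N_\star$. We leave open whether exact IO detection is possible wherever the state-evolution fixed point is unique, and whether the noise range of Theorem~\ref{thm:JO} can be enlarged.

\appendices

\section{Proofs of Lemmas~\ref{lem:typical}, \ref{lem:contract}, and \ref{lem:warm}}\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
The claim on $\bn$ follows from Chebyshev's inequality. For a fixed set $I$ of size $k$ and $t\ge0$, with probability at least $1-2\eu^{-t^2}$,
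\begin{align*}
\|(\bH^\Herm\bH)_I-\mathbf{I}\|\le C\max\{\theta,\theta^2\},\qquad \theta=(\sqrt k+t)/\sqrt{\MR}.
\end{align*}
This is~\cite[Thm.~4.6.1]{Ver}, applied to the real matrix formed by the real and imaginary parts of the $k$ columns. Take $t^2=3k\log(\eu M/k)$. There are at most $(\eu M/k)^k$ sets of size $k$, so the total failure probability is at most $2\sum_{k}(\eu M/k)^{-2k}\le2/(\eu^2M)$. Removing the diagonal at most doubles the norm, and $u\log(\eu/u)$ increases on $(0,1]$. This gives the last bound in \eqref{eq:rip}. The cases $k=M$, $k=1$, and $k=2$ give the remaining claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
(a) Since $2(r+\kappa)=d-2\kappa$, the right side of \eqref{eq:local} is at least $|a-s|(2\kappa-\omega d)-CN_0$. This is at least $d\kappa/2$ for small $N_0$ and large $M$.

(b) Let $I_0=\{\ell:|[\bW\be]_\ell|>\kappa\}$, and let $I$ be the union of $I_0$ and the support of $\be$. Then
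\begin{align*}
\kappa^2|I_0|\le\|\bW_I\|^2D^2k.
\end{align*}
Using $\|\bW\|\le C$ first shows $|I|\le(1+C/\kappa^2)k$. By \eqref{eq:rip} and $u\log(\eu/u)\le2\sqrt u$, we also have $\|\bW_I\|^2\le C\sqrt{|I|/M}$. Substituting this gives $|I_0|\le K_rk^{3/2}M^{-1/2}$.

(c) Let $k_t$ be the number of errors in $\T^t(\bx)$. By (a) and (b), $k_{t+1}\le\max\{2|U_r|,2K_rk_t^{3/2}M^{-1/2}\}$. Put $w_t=4K_r^2k_t/M$ and $\bar w=8K_r^2|U_r|/M$. Then $w_0,\bar w\le1/4$ and $w_{t+1}\le\max\{\bar w,w_t^{3/2}\}$. By induction, $w_t\le\max\{\bar w,4^{-(3/2)^t}\}$. For $t\ge3\log\log M$, the second term is below $1/M$, so either $k_t\le2|U_r|$ or $k_t=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:warm}]
We have $\sigma_{t+1}^2\le(\beta/\bmax)\sigma_t^2$, so we can fix $t_0$ with $\Psi(\sigma_{t_0}^2)<\delta_\star d^2/16$. By Theorem~\ref{thm:SE}, the first stage run on the input $\bH\bs_0$ ends within distance $(d/4)\sqrt{\delta_\star M}$ of $\bs_0$ w.h.p.

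Each $\sigma_t^2$ is positive and independent of $N_0$. The real Jacobian of $\mathsf{F}(\cdot,\sigma_t^2)$ is $2/\sigma_t^2$ times a conditional covariance matrix of $S$, and hence is bounded. When $\|\bH\|\le C$, the map $\by\mapsto\hat\bs^{t_0+1}$ is therefore Lipschitz with a constant independent of $M$ and $N_0$. Adding $\bn$ to the input moves the output by at most $C\sqrt{N_\star M}\le(d/4)\sqrt{\delta_\star M}$. Thus $\|\hat\bs^{t_0+1}-\bs_0\|^2\le d^2\delta_\star M/4$. Every rounding error contributes at least $d^2/4$ to the left side, so $\bx^0\in\Ball(\delta_\star M)$.

For small $N_\star$, the bound \eqref{eq:U} with $r=d/4$ is at most $\delta_\star/4$. Hence $2|U|\le\delta_\star M$ w.h.p., and Lemma~\ref{lem:contract}(c) applies.
\end{proof}

\section{Proof of Lemma~\ref{lem:conc}}\label{app:conc}

Condition on $\bs_0$, and let $\bx$ differ from it in $uM$ sites. Integrating first over $\bn$ and then over $\bH$ gives
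\begin{align*}
\E\exp\!\Big(\frac{2\re[\bn^\Herm\bH\be]-\|\bH\be\|^2}{2N_0}\Big)
=\E\exp\!\Big(-\frac{\|\bH\be\|^2}{4N_0}\Big)
=\Big(1+\frac{\|\be\|^2}{4N_0\MR}\Big)^{-\MR}\le\Big(1+\frac{c_0u}{N_0}\Big)^{-\MR}.
\end{align*}
There are at most $(\eu q/u)^{uM}$ such vectors, and the prior contributes a factor of at most $C^{uM}$ to each. Their total contribution is at most $(C/u)^{uM}(1+c_0u/N_0)^{-\MR}$. As $u$ takes at most $M$ values, it suffices to show
\begin{align*}
u\log(C/u)\le(2\beta)^{-1}\log(1+c_0u/N_0)\qquad\text{for }N_0^7\le u\le1.
\end{align*}
For $u\le N_0$, the left side is at most $u\log(C/N_0^7)$, and by concavity the right side is at least $cu/N_0$. For $N_0\le u\le\sqrt{N_0}$, the left side tends to zero with $N_0$, and the right side is at least $c$. For $u\ge\sqrt{N_0}$, the left side is bounded, and the right side tends to infinity as $N_0\to0$. In all three cases the inequality holds if $N_\star$ is small.\hfill$\square$

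\section{Proof of Lemma~\ref{lem:mix}}\label{app:mix}

In the range \eqref{eq:range}, we have $N_0^7M\ge\sqrt M$ for large $M$. Polynomial factors in $M$ and $1/N_0$ can therefore be absorbed into the exponentials below. We use two balls,
\begin{align*}
\Ball_1=\Ball(N_0^3M)\quad\text{and}\quad\Ball_2=\Ball(N_0^7M).
\end{align*}
The plan is to make the Dirichlet form decay until it is comparable to $\mu(\Ball_1^c)$, which is far smaller than the mass of any single point of $\Ball_2$.

Since $\mu(\bx)\le\sqrt{\mu(\bx)/\mu(\bs_0)}$, Lemma~\ref{lem:conc} and Markov's inequality show that w.h.p.
\begin{align}\label{eq:tails}
\mu(\Ball_1^c)\le\eu^{-cN_0^2M},\qquad\mu(\Ball_2^c)\le\eu^{-cN_0^6M}.
\end{align}
For small $N_\star$, the bound \eqref{eq:U} with $r=d/4$ is at most $N_0^7/4$. By Chebyshev's inequality, $2|U|\le N_0^7M$ w.h.p., and then $\hat\bx\in\Ball_2$ by Lemma~\ref{lem:warm}. Fix a realization with these properties and those of Lemma~\ref{lem:typical}. The rest of the proof is deterministic.

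\subsubsection*{Step 1 (most sites are nearly frozen)}
Let $\nu_\ell(a)=\mu(\bx^{\ell,a})/\sum_b\mu(\bx^{\ell,b})$; the dependence on $\bx$ is suppressed. For $\bx\in\Ball_1$, let $I=I(\bx)$ consist of the support of $\be$ and the sites that are not $(d/4)$-stable at $\bx$. Lemma~\ref{lem:contract}(b) gives $|I|\le2N_0^3M$. By \eqref{eq:rip} and Lemma~\ref{lem:contract}(a), for small $N_\star$,
\begin{align}\label{eq:frozen}
\|\bW_{I\cup\{\ell\}}\|^2\le N_0^{5/2}\ \text{ for every }\ell,\qquad
1-\nu_j(x_j)\le q\,\eu^{-c/N_0}\le N_0^6\ \text{ for }j\notin I.
\end{align}

\subsubsection*{Step 2 (a two-site estimate)}
For $f:\setO^M\to\mathbb{R}$, define
\begin{align*}
\nabla_\ell^af(\bx)=f(\bx^{\ell,a})-f(\bx),\qquad
\mathsf{Q}_\ell f=-\sum_a\nu_\ell(a)\nabla_\ell^af,\qquad
\Gamma_\ell=\sum_a\nu_\ell(a)(\nabla_\ell^af)^2,\qquad\Gamma=\sum_\ell\Gamma_\ell.
\end{align*}
Each $\mathsf{Q}_\ell$ is an orthogonal projection in $L^2(\mu)$. With $\mathsf{A}=\sum_\ell\mathsf{Q}_\ell$, the transition operator of a Gibbs update is $\mathsf{P}=\mathrm{Id}-\mathsf{A}/M$. Its rescaled Dirichlet form is
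\begin{align*}
\Dir(f)=\langle f,\mathsf{A}f\rangle_\mu=\sum_\ell\|\mathsf{Q}_\ell f\|_\mu^2=\tfrac12\E_\mu[\Gamma].
\end{align*}
For $j\ne\ell$, we have $\langle\mathsf{Q}_jf,\mathsf{Q}_\ell f\rangle_\mu=\sum_{\bx,a,b}w\,\nabla_j^af\,\nabla_\ell^bf$, where $w=\mu(\bx)\nu_j(a)\nu_\ell(b)$.

Fix the entries of $\bx$ outside $\{j,\ell\}$, and let $\bar\mu$ be their probability under $\mu$. Let $\lambda$ be the conditional law of the two remaining entries, let $\lambda_1,\lambda_2$ be its marginals, and put $\Lambda(s,s')=\lambda(s,s')/(\lambda_1(s)\lambda_2(s'))$. Then
\begin{align*}
w_0:=\frac{w}{\Lambda(x_j,x_\ell)\Lambda(a,x_\ell)\Lambda(x_j,b)}=\bar\mu\,\lambda_1(x_j)\lambda_1(a)\lambda_2(x_\ell)\lambda_2(b)
\end{align*}
is invariant under each of the exchanges $x_j\leftrightarrow a$ and $x_\ell\leftrightarrow b$. The sum of $\nabla_j^af\,\nabla_\ell^bf$ over the four resulting arrangements is $(f(a,b)-f(a,x_\ell)-f(x_j,b)+f(x_j,x_\ell))^2$, where only the two relevant arguments are shown. Hence $\sum w_0\nabla_j^af\,\nabla_\ell^bf\ge0$, and
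\begin{align}\label{eq:cross}
\langle\mathsf{Q}_jf,\mathsf{Q}_\ell f\rangle_\mu\ge\sum_{\bx,a,b}w\,(1-w_0/w)\,\nabla_j^af\,\nabla_\ell^bf.
\end{align}

We next expand $1-w_0/w$. The two sites interact through the real-bilinear form $B(s,s')=-2\re[s^*W_{j\ell}s']/N_0$. Therefore
\begin{align*}
\lambda(s,s')\propto\nu_j(s)\nu_\ell(s')\,\eu^{\tilde B(s,s')},\qquad\tilde B(s,s')=B(s-x_j,s'-x_\ell).
\end{align*}
On $\setO^2$ we have $|\tilde B|\le C\theta$, where $\theta=|W_{j\ell}|/N_0\le C\omega\log M=o(1)$. Let $X\sim\nu_j$ and $X'\sim\nu_\ell$ be independent, with means $m_j$ and $m_\ell$. Since $\log\E[\eu^Y]=\E[Y]+O(\theta^2)$ whenever $|Y|\le C\theta$,
\begin{align*}
\log\Lambda(s,s')&=\tilde B(s,s')+\log\E\,\eu^{\tilde B(X,X')}-\log\E\,\eu^{\tilde B(s,X')}-\log\E\,\eu^{\tilde B(X,s')}\\
&=B(s-m_j,s'-m_\ell)+O(\theta^2).
\end{align*}
It follows that
\begin{align}\label{eq:expand}
1-w_0/w=B(x_j-m_j,x_\ell-m_\ell)+B(a-m_j,x_\ell-m_\ell)+B(x_j-m_j,b-m_\ell)+O(|W_{j\ell}|^2/N_0^2).
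\end{align}

\subsubsection*{Step 3 (summing over pairs)}
The mean $m_j$ depends on $\bx$ and $j$, but not on the partner $\ell$. We may thus define vectors $\boldsymbol\alpha,\boldsymbol\gamma,\boldsymbol\psi$, depending on $\bx$, by
\begin{align*}
\alpha_j=(x_j-m_j)\sum_a\nu_j(a)\nabla_j^af,\qquad
\gamma_j=\sum_a\nu_j(a)(a-m_j)\nabla_j^af,\qquad
\psi_j=\sum_a\nu_j(a)|\nabla_j^af|.
\end{align*}
Let $\mathbf{V}$ be the matrix with entries $|W_{j\ell}|^2$. Summing \eqref{eq:cross} over $j\ne\ell$ and using \eqref{eq:expand} gives $\|\mathsf{A}f\|_\mu^2\ge\Dir(f)-\E_\mu[\Xi]$, where
\begin{align*}
\Xi=\frac{2}{N_0}\big(|\boldsymbol\alpha^\Herm\bW\boldsymbol\alpha|+2|\boldsymbol\gamma^\Herm\bW\boldsymbol\alpha|\big)+\frac{C}{N_0^2}\,\boldsymbol\psi^{\mathrm{T}}\mathbf{V}\boldsymbol\psi.
\end{align*}
We have $|\alpha_j|,|\gamma_j|\le D\psi_j$. Since $\nabla_j^{x_j}f=0$, the Cauchy--Schwarz inequality gives $\psi_j^2\le(1-\nu_j(x_j))\Gamma_j$. Bounding norms by row sums gives $\|\mathbf{V}\|\le\|\bW\|^2\le C$ and $\|\mathbf{V}_I\|\le\|\bW_I\|^2$. In particular, $\Xi\le CN_0^{-2}\Gamma$ at every $\bx$.

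For $\bx\in\Ball_1$, split each vector into its parts on $I$ and off $I$. By \eqref{eq:frozen}, these have norms at most $C\sqrt\Gamma$ and $CN_0^3\sqrt\Gamma$, respectively. Consequently, for small $N_\star$,
\begin{align*}
\Xi\le C\Big(\frac{N_0^{5/4}+N_0^3}{N_0}+\frac{N_0^{5/2}+N_0^3}{N_0^2}\Big)\Gamma\le\frac\Gamma4\qquad\text{on }\Ball_1.
\end{align*}
From now on let $0\le f\le1$, so that $\Gamma\le M$. Together with \eqref{eq:tails}, we obtain
\begin{align}\label{eq:bochner}
\|\mathsf{A}f\|_\mu^2\ge\tfrac12\Dir(f)-\epsilon_1,\qquad\epsilon_1=\eu^{-cN_0^2M}.
\end{align}

\subsubsection*{Step 4 (mixing)}
The spectrum of $\mathsf{A}/M$ lies in $[0,1]$, so $\Dir(\mathsf{P}f)\le\Dir(f)-\|\mathsf{A}f\|_\mu^2/M$. The functions $\mathsf{P}^tf$ also take values in $[0,1]$, and iterating \eqref{eq:bochner} gives
\begin{align}\label{eq:decay}
\Dir(\mathsf{P}^tf)\le\Big(1-\frac1{2M}\Big)^t\Dir(f)+2\epsilon_1.
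\end{align}
Thus $\bar f=\mathsf{P}^{M^2}f$ satisfies $\Dir(\bar f)\le\eu^{-cN_0^2M}$.

For $\bx\in\Ball_2$, we have
\begin{align*}
|J(\bx)-J(\bs_0)|\le\|\bH\be\|^2+2\|\bn\|\|\bH\be\|+CN_0^8M\le CN_0^4M.
\end{align*}
Moreover, $|\Ball_2|\le(\eu q/N_0^7)^{N_0^7M}\le\eu^{N_0^3M}$ and $\mu(\Ball_2)\ge1/2$. Hence $\mu(\bx)\ge\eu^{-CN_0^3M}$ for all $\bx\in\Ball_2$. If $\bx,\bx'\in\Ball_2$ differ in one site, then $\Dir(\bar f)\ge\mu(\bx)\mu(\bx')(\bar f(\bx)-\bar f(\bx'))^2$, and so
\begin{align*}
(\bar f(\bx)-\bar f(\bx'))^2\le\eu^{CN_0^3M-cN_0^2M}\le\eu^{-cN_0^2M/2}
\end{align*}
for small $N_\star$. Every point of $\Ball_2$ is joined to $\bs_0$ by at most $M$ such steps inside $\Ball_2$. The oscillation of $\bar f$ on $\Ball_2$ is therefore at most $\eu^{-cN_0^2M}$. Since $\E_\mu[\bar f]=\E_\mu[f]$, the second bound in \eqref{eq:tails} yields
\begin{align}\label{eq:mixed}
|\bar f(\bx)-\E_\mu[f]|\le\eu^{-cN_0^6M}\qquad\text{for all }\bx\in\Ball_2.
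\end{align}
Taking $\bx=\hat\bx$ and letting $f$ range over indicator functions proves (a).

\subsubsection*{Step 5 (variance of the interference)}
The spectral theorem gives $\Var_\mu[f]-\Var_\mu[\mathsf{P}f]\le2\Dir(f)/M$. Apply this to $\mathsf{P}^tf$, sum over $t<M^2$, and use \eqref{eq:decay}. Bounding $\Var_\mu[\bar f]$ by \eqref{eq:mixed} and \eqref{eq:tails}, we get
\begin{align}\label{eq:poincare}
\Var_\mu[f]\le4\Dir(f)+4M\epsilon_1+\Var_\mu[\bar f]\le4\Dir(f)+\eu^{-cN_0^6M}.
\end{align}
For the real or imaginary part of $\phi_\ell$, we have $\Gamma\le C\sum_j|W_{\ell j}|^2(1-\nu_j(x_j))$. This is at most $C$ everywhere, and at most $CN_0^{5/2}$ on $\Ball_1$ by \eqref{eq:frozen}. Since $|\phi_\ell|\le C\sqrt M$, we can rescale both parts to $[0,1]$ and apply \eqref{eq:poincare}. The result is $\Var_\mu[\phi_\ell]\le CN_0^{5/2}+CM\eu^{-cN_0^6M}\le N_0$, which proves (b).\hfill$\square$

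\section{Proofs of Lemma~\ref{lem:gap} and Theorem~\ref{thm:IO}}\label{app:IO}

We first isolate one real coordinate of the noise. Fix $\ell$ and distinct $a,b\in\setO$. Put $\vartheta=(a-b)/|a-b|$ and write $\xi_\ell=(v+\mathrm{i}v')\vartheta$. Condition on $\bs_0$, on a matrix $\bH$ satisfying \eqref{eq:rip}, and on the component $\bn-\xi_\ell\bh_\ell/g_\ell$ of $\bn$ orthogonal to $\bh_\ell$. Then $v$ and $v'$ are independent $\mathcal{N}(0,g_\ell N_0/2)$ variables. For each $\bx$, the quantity $J(\bx)-\|\bn\|^2$ is affine in $v$, with
\begin{align}\label{eq:slope}
\frac{\partial}{\partial v}\big(J(\bx)-\|\bn\|^2\big)=-2\re\big[\vartheta^*\big(x_\ell-s_{0\ell}+\phi_\ell(\bx)\big)\big].
\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Condition also on $v'$, and let $L(v)=\log(\mu_\ell(a)/\mu_\ell(b))$. By \eqref{eq:slope},
\begin{align}\label{eq:Lprime}
L'(v)=\frac2{N_0}\Big(|a-b|+\re\big[\vartheta^*\big(\E_\mu[\phi_\ell\,|\,x_\ell=a]-\E_\mu[\phi_\ell\,|\,x_\ell=b]\big)\big]\Big).
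\end{align}
Put $u=2qM^{-7/4}$. Call $v$ \emph{critical} if the corresponding posterior satisfies
\begin{align*}
\Var_\mu[\phi_\ell]\le N_0,\qquad\min\{\mu_\ell(a),\mu_\ell(b)\}\ge1/(2q),\qquad|L(v)|\le u.
\end{align*}
Partition $\mathbb{R}$ into cells $[i\tau,(i+1)\tau)$, $i\in\mathbb{Z}$, with $\tau=cN_0/\sqrt M$. The slopes \eqref{eq:slope} are $O(\sqrt M)$. If $c$ is small, each $\mu(\bx)$ therefore changes by a factor of at most two within a cell.

Throughout a cell that contains a critical point, we thus have $\Var_\mu[\phi_\ell]\le2N_0$ and $\mu_\ell(a),\mu_\ell(b)\ge1/(4q)$. By the Cauchy--Schwarz inequality, both conditional means in \eqref{eq:Lprime} lie within $\sqrt{8qN_0}\le d/4$ of $\E_\mu[\phi_\ell]$. Hence $L'\ge d/N_0$ on that cell, and its critical points have Lebesgue measure at most $2uN_0/d$.

The density of $v$ is unimodal with maximum at most $C/\sqrt{N_0}$. Its suprema over the cells therefore sum to at most $1/\tau+C/\sqrt{N_0}\le C\sqrt M/N_0$. It follows that $v$ is critical with probability at most $Cu\sqrt M\le CM^{-5/4}$. By a union bound, w.h.p.\ no triple $(\ell,a,b)$ is critical.

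Finally, suppose that the two largest marginal probabilities $\mu_\ell(a)\ge\mu_\ell(b)$ differ by at most $M^{-7/4}$. Then $\mu_\ell(a)\ge1/q$, $\mu_\ell(b)\ge1/(2q)$, and $|L|\le u$. On the event of Lemma~\ref{lem:mix}(b), this makes $(\ell,a,b)$ critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IO}]
If $N_0\le d^2/(8\log M)$, then $P_{\mathrm{s}}(N_0)\le M^{-2+o(1)}$. Theorem~\ref{thm:block}, whose proof does not use Theorem~\ref{thm:IO}, gives $\Prob[\hat\bx=\bs_0]\to1$. Since $\hat\bx$ is a function of $(\by,\bH)$, this probability equals $\E[\mu(\hat\bx)]$. Hence $\mu(\hat\bx)>1/2$ w.h.p., which forces $\bs^{\mathrm{IO}}=\hat\bx$.

In the range \eqref{eq:range}, condition on a realization for which Lemmas~\ref{lem:mix} and~\ref{lem:gap} hold. By Hoeffding's inequality, all $qM$ empirical symbol frequencies are within $M^{-7/4}/4$ of their means, except with probability $2qM\eu^{-\sqrt M/8}$. By Lemma~\ref{lem:mix}(a), they are then within $M^{-7/4}/3$ of the marginals $\mu_\ell(a)$. By Lemma~\ref{lem:gap}, the most frequent symbol is $s_\ell^{\mathrm{IO}}$ at every site.
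\end{proof}

\section{Proof of Theorem~\ref{thm:JO}}\label{app:JO}

Lemma~\ref{lem:warm} covers $N_0=0$, so let $N_0>0$. Almost surely, $J$ takes distinct values on $\setO^M$, and its minimizer $\bx^\star=\bs^{\mathrm{JO}}$ is a fixed point of $\T$. We prove that w.h.p.
\begin{align}\label{eq:basin}
\T^{\lceil10\log\log M\rceil}(\bx)=\bx^\star\qquad\text{for all }\bx\in\Ball(\delta_\star M).
\end{align}
The theorem then follows from Lemma~\ref{lem:warm}. In this appendix, constants may depend on $\varepsilon$.

\subsubsection*{Step 1 (localization)}
Choose $r<d/2$ and $\eta\in(0,1/4)$ with $(2+\varepsilon)r^2/d^2\ge1/2+3\eta$. Then $r^2/N_0\ge(1/2+3\eta)\log M$. Put $R=M^{1/2-\eta}$, and note that $\omega R=o(1)$. By \eqref{eq:U} and Markov's inequality, w.h.p.\ $2|U|\le\min\{\delta_\star,\delta_r\}M$ and $2|U_r|\le R$. Apply Lemma~\ref{lem:contract}(c), first with $d/4$ and then with $r$. This shows that $\T^t$ maps $\Ball(\delta_\star M)$ into $\Ball(R)$ for $t\ge7\log\log M$.

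Since $\mu(\bx^\star)\ge\mu(\bs_0)$, Lemma~\ref{lem:conc} and Markov's inequality give $\bx^\star\in\Ball(\delta_\star M)$ w.h.p. As $\bx^\star$ is a fixed point, it then lies in $\Ball(R)$. Let $\mathcal{G}$ be the event that \eqref{eq:rip} holds and $\bx^\star\in\Ball(R)$.

\subsubsection*{Step 2 (few sites have a small margin)}
Define the margin
\begin{align*}
\Delta_\ell=\min_{a\ne x_\ell^\star}J\big((\bx^\star)^{\ell,a}\big)-J(\bx^\star).
\end{align*}
Fix $\ell$. Let $J_a$ be the minimum of $J(\bx)$ over those $\bx$ with $x_\ell=a$ that differ from $\bs_0$ in at most $R$ sites other than $\ell$. Under \eqref{eq:rip}, all such $\bx$ satisfy $|[\bW\be]_\ell|\le D\omega R=o(1)$.

Suppose that $\mathcal{G}$ holds and $\Delta_\ell\le u<d\kappa/2$. By Lemma~\ref{lem:contract}(a), site $\ell$ is not $r$-stable at $\bx^\star$, so $|\xi_\ell|>r$. In addition, $|J_a-J_b|\le u$ for $b=x_\ell^\star$ and some $a\ne b$.

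For a fixed pair $a\ne b$, condition as in \eqref{eq:slope}. The function $J_b-J_a$ is continuous and piecewise affine in $v$, with slopes at least $2|a-b|-o(1)\ge d$. For each $v'$, the condition $|J_a-J_b|\le u$ thus confines $v$ to an interval of length at most $2u/d$. Since $g_\ell N_0\le1$, the joint density of $(v,v')$ on $\{|\xi_\ell|>r\}$ is at most
\begin{align*}
(\pi g_\ell N_0)^{-1}\,\eu^{-r^2/(g_\ell N_0)}\,\eu^{r^2-v'^2}.
\end{align*}
Integrating, and summing over the pairs, we obtain for large $M$
\begin{align*}
\Prob[\mathcal{G},\,\Delta_\ell\le u]\le CuN_0^{-1}\eu^{-r^2/((1+\omega)N_0)}\le uM^{-1/2-2\eta}.
\end{align*}
By Markov's inequality, the probability that $\mathcal{G}$ holds and more than $uR/2$ sites have $\Delta_\ell\le u$ is at most $2M^{-\eta}$. Take a union bound over the $O(\log M)$ values $u=2^i/M<d\kappa/2$, $i\ge0$. By monotonicity in $u$, w.h.p.
\begin{align}\label{eq:margins}
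|\{\ell:\Delta_\ell\le u\}|\le uR\qquad\text{for all }1/M\le u<d\kappa/4.
\end{align}

\subsubsection*{Step 3 (contraction)}
Let $\bx$ differ from $\bx^\star$ in $k$ sites, where $1\le k\le2R$. By \eqref{eq:local}, each difference $J(\bx^{\ell,a})-J(\bx^{\ell,b})$ is within $2D^2\omega k$ of its value at $\bx^\star$. Hence $\T(\bx)_\ell\ne x_\ell^\star$ implies $\Delta_\ell\le2D^2\omega k$. By \eqref{eq:margins}, the vector $\T(\bx)$ differs from $\bx^\star$ in at most $2D^2\omega Rk\le M^{-\eta/2}k$ sites. Starting anywhere in $\Ball(R)$, the iteration therefore reaches $\bx^\star$ within $\lceil1/\eta\rceil$ rounds and stays there. With Step 1, this proves \eqref{eq:basin}.\hfill$\square$

\section{Proof of Theorem~\ref{thm:block}}\label{app:block}

The case $N_0=0$ follows from Lemma~\ref{lem:warm}. Put $N^\dagger=d^2/(3\log M)$, and first let $0<N_0\le N^\dagger$. Apply \eqref{eq:basin}, with $\varepsilon=1$, to both $\bx^0$ and $\bs_0$. Outside an event of probability $o(1)$, the three events $\{\hat\bx=\bs_0\}$, $\{\bs^{\mathrm{JO}}=\bs_0\}$, and $\{\T(\bs_0)=\bs_0\}$ coincide.

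Condition on a vector $\bn$ as in Lemma~\ref{lem:typical}. By \eqref{eq:local}, the event $\{\T(\bs_0)_\ell\ne s_{0\ell}\}$ depends only on $(\bh_\ell,s_{0\ell})$. These $M$ events are therefore independent, with a common probability $P(\bn)$. Put $s=s_{0\ell}$ and $Z=\xi_\ell\sqrt{\MR}/\|\bn\|\sim\CN(0,1)$, and define
\begin{align*}
Y_a=\frac{2\sqrt{N_0}\,\re[(a-s)^*Z]}{|a-s|^2-N_0\log(p_a/p_s)},\qquad a\ne s.
\end{align*}
The denominators are positive for large $M$, and $P_{\mathrm{s}}(N_0)=\Prob[\max_aY_a>1]$. If $|g_\ell-1|\le\omega$, then \eqref{eq:local} shows that the events $\{\T(\bs_0)_\ell\ne s\}$ and $\{\max_aY_a>1\}$ agree unless $|Y_a-1|\le C\omega$ for some $a$.

Given $s$, each $Y_a$ is a centered Gaussian with variance at most $(2+o(1))N_0/d^2\le(2/3+o(1))/\log M$. Its density on $[1-C\omega,1+C\omega]$ is thus at most $M^{-3/4+o(1)}$. Consequently,
\begin{align*}
|P(\bn)-P_{\mathrm{s}}(N_0)|\le M^{-2}+C\omega M^{-3/4+o(1)}=o(1/M).
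\end{align*}
Hence $(1-P(\bn))^M=(1-P_{\mathrm{s}}(N_0))^M+o(1)$, which proves both claims for $N_0\le N^\dagger$.

At $N_0=N^\dagger$, a pair of points at distance $d$ gives $P_{\mathrm{s}}\ge M^{-3/4-o(1)}$. Thus $(1-P_{\mathrm{s}})^M$ and $\Prob[\bs^{\mathrm{JO}}=\bs_0]$ both tend to zero there. Both are nonincreasing in $N_0$, because a receiver can always add noise. Since $\Prob[\hat\bx=\bs_0]\le\Prob[\bs^{\mathrm{JO}}=\bs_0]$, all three quantities tend to zero uniformly for $N_0\ge N^\dagger$.\hfill$\square$

\end{document}
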